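# Bounding the loop expansion of the nonlinear sigma model: a way to summation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The nonlinear sigma model in $D=4$ can be made finite by a subtraction of poles that respects its local functional equation and leaves two parameters. The outcome is a formal series, with no control on the dependence on the number of loops. We prove that, for every 1PI amplitude at non-exceptional Euclidean momenta, the leading logarithms form a convergent series at low energy. The same is true for each series of subleading logarithms. The result holds for any target space and any choice of the finite parts.

We then prove exponential lower bounds. For $SU(2)$ the coefficient of the $n$-loop leading logarithm in the singlet S wave lies between $2(3/4)^n$ and $2(7/5)^n$. Hence the S-matrix needs a counterterm with a pole of maximal order at every number of loops. For a general target space the leading series has a finite radius of convergence as soon as the curvature is non-zero.

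The main tool is a norm on complex momenta in which the closing of a loop between two vertices is a bounded operation, uniformly in the number of derivatives.

## 1 Introduction

In a power-counting renormalizable theory the subtraction of the divergences gives more than a finite amplitude at each order. The renormalization group sums the leading logarithms, then the next-to-leading ones, and so on. Each of these series converges, because the flow involves a finite number of couplings.

For the nonlinear sigma model in four dimensions even the subtraction was a long-standing problem, since the one-loop divergences are not chirally invariant [2]. Ferrari [1] proposed to define the model by a local functional equation, with sources for the flat connection and for the constrained component of the field. He conjectured that the minimal subtraction of suitably normalized amplitudes preserves the equation, so that a finite theory with two parameters results. Ferrari and Quadri [3] showed that only a finite number of amplitudes of the sources diverge at each order (weak power counting). The conjecture was proved to all orders by Bettinelli, Ferrari and Quadri [4].

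These results hold order by order. In the present work we give estimates that are uniform in the number of loops. They show that the theory of Ref. [1] shares the summability of renormalizable theories: every tower of logarithms of every amplitude converges, although infinitely many couplings take part in the flow. We also show that divergences are actually present at every order. Power counting allows this, but it does not exclude cancellations.

The paper is arranged as follows. Section 2 fixes the notation and states the results. Section 3 reviews earlier work and explains why a direct estimate fails, and Section 4 introduces the norm that removes the obstacle. Section 5 recalls the facts on renormalization that we use. In Section 6 we order the towers in a hierarchy and prove their convergence. Section 7 turns to the four-point amplitude. For $SU(2)$ it is bounded at low orders in Section 8 and at all orders in Section 9. Section 10 treats a general target space. The integrals are collected in the Appendices.

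## 2 General properties

We consider $N$ real massless fields with Euclidean action

$$
S=\int d^4x\Big(\tfrac12 g_{ab}(\phi)\,\partial_\mu\phi_a\partial_\mu\phi_b-J_{a\mu}F_{a\mu}-K_0\phi_0\Big),\qquad g_{ab}=\delta_{ab}+O(\phi^2). \tag{1}
$$

Here $g_{ab}$ and $\phi_0$ are power series in $\phi$, and $F_{a\mu}$ is a power series in $\phi$ times one $\partial_\mu\phi$. Any Riemannian metric has this form in normal coordinates.

In the $SU(2)$ model of Ref. [1], $F_{a\mu}$ is the flat connection. After a constant rescaling of the sources,

$$
g_{ab}=\delta_{ab}+\frac{\phi_a\phi_b}{v^2-\vec\phi^{\,2}},\qquad \phi_0=\sqrt{v^2-\vec\phi^{\,2}} .
$$

The two parameters are $v=m/g$ and the scale $m$ of the dimensional subtraction [4].

Let $\Gamma^{(n)}$ be the subtracted $n$-loop 1PI amplitude with $N_\phi$, $N_J$ and $N_K$ external legs of the three kinds. We choose its sign so that the tree term is minus the interaction. It is homogeneous in the momenta and $m$, of degree [3, 5]

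$$
2n+2-N_J-2N_K . \tag{2}
$$

We allow arbitrary finite counterterms at order $n\ge1$, provided they are $m$-independent polynomials of this degree. The minimal subtraction of Ref. [1] is a particular case.

Real momenta are called non-exceptional if no non-empty proper subset has zero sum. For such momenta we write

$$
\Gamma^{(n)}=\sum_{k=0}^{n}L^{\,n-k}\,\Gamma_{n,k}(p),\qquad L=\ln\frac{m^2}{Q^2},\qquad Q^2=\sum_ip_i^2 . \tag{3}
$$

The $k$-th *tower* is the series $\sum_{n\ge k}L^{n-k}\Gamma_{n,k}$. The leading coefficients $\Gamma_{n,0}$ are polynomials and do not depend on the finite counterterms. The coefficient of $(D-4)^{-n}$ in the $n$-loop counterterm is $2^n\Gamma_{n,0}$ [6].

We shall prove three statements.

**Theorem 1.** *Fix the external legs, an integer $k\ge0$, and a compact set of non-exceptional configurations $p/Q$. There is a constant $C$ such that, for all $n\geq k$,*

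$$
|\Gamma_{n,k}(p)|\le C^{\,n+1}\,Q^{\,2n+2-N_J-2N_K}. \tag{4}
$$

*Hence the $k$-th tower converges absolutely for $Q^2|L|<1/C$.*

For $SU(2)$, write the angular average of the leading tower of the isospin-zero scattering amplitude as

$$
\frac{s}{v^2}\sum_{n\ge0}a_{n+1}\Big(\frac{sL}{16\pi^2v^2}\Big)^n . \tag{5}
$$

**Theorem 2.** *For every $n\ge0$,*

$$
2\,(3/4)^n\le a_{n+1}\le 2\,(7/5)^n . \tag{6}
$$

*Hence the sum (5) has a singularity at a real point with $5/7\le sL/(16\pi^2v^2)\le4/3$. For every $n\geq1$ the $n$-loop counterterm has a pole of order $n$, both in the on-shell four-point amplitude and in $\Gamma_{K_0K_0}$.*

**Theorem 3.** *If the curvature of $g_{ab}$ at $\phi=0$ is not zero, the leading tower of the on-shell four-point amplitude has a finite radius of convergence. In particular, on-shell counterterms are needed at infinitely many orders.*

A quantitative form of Theorem 3 is given in eq. (28).

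## 3 An impasse

Weinberg observed that leading logarithms can be obtained from one-loop graphs even in a non-renormalizable theory [5]. The general equations were worked out by Kazakov and by Büchler and Colangelo [6], and Bissegger and Fuhrer reached five loops for the scalar correlator [7].

For the massless four-point amplitude Kivel, Polyakov and Vladimirov found a closed quadratic recursion [8]. It was rederived from unitarity and iterated numerically to 137 loops [9]. It was also extended to any target space [10], and to form factors and two-point functions [11]. Recently the first subleading tower of the four-point amplitude has been treated by similar means [13].

These works give algorithms for the coefficients. The large-order behaviour is known in the large-$N$ limit of the sphere, and for simplified recursions where the mixing of partial waves is absent or degenerate [12]. To our knowledge, for the actual model neither the convergence of the leading series nor the non-vanishing of its terms has been proved.

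The obstacle, stressed in Ref. [12], is crossing. An $n$-loop vertex has $2n+2$ derivatives, and the matrix that takes it from one channel to another has entries that grow exponentially with $n$. If a factor $C^n$ is lost at the $n$-th step, the final bound is $C^{n^2}$ and gives no convergence. One needs a norm in which the loss does not depend on the number of derivatives.

## 4 A way out

To a complex four-vector $p$ we associate the matrix $\hat p=p_4+i\vec p\cdot\vec\sigma$, so that $\det\hat p=p^2$. Let $\|p\|$ be the trace norm of $\hat p$, i.e. the sum of its two singular values. For a polynomial vertex $V$ we define

$$
\|V\|=\max_{\rm indices}\ \sup\Big\{|V(p)|\ :\ \sum_ip_i=0,\ \ \sum_i\|p_i\|\le4\Big\}. \tag{7}
$$

Given a complex $P$, take a singular value decomposition $\hat P=U_1\Sigma U_2$. For a unit vector $\zeta\in\mathbb C^2$ put

$$
\hat q_1=U_1\Sigma^{1/2}\,\zeta\zeta^\dagger\,\Sigma^{1/2}U_2,\qquad 
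\hat q_2=U_1\Sigma^{1/2}(1-\zeta\zeta^\dagger)\Sigma^{1/2}U_2 .
$$

For physical momenta this is the known parametrization of two-body phase space by rotations of spinors [14]. We use it for all complex $P$. Both matrices have rank at most one, and both are positive apart from the unitary factors. Therefore

$$
q_1+q_2=P,\qquad q_1^2=q_2^2=0,\qquad \|q_1\|+\|q_2\|={\rm tr}\,\Sigma=\|P\| . \tag{8}
$$

In Appendix A we show that, for any polynomial $\mathcal P$,

$$
\int\frac{d^4q}{(2\pi)^4}\frac{\mathcal P(q)}{[q^2(P-q)^2]^{1+\lambda}}=\frac1{32\pi^2\lambda}\int d\zeta\,\mathcal P(q_1)+O(\lambda^0), \tag{9}
$$

where $d\zeta$ is the invariant probability measure. We also show that the average on the right is a polynomial in the complex vector $P$.

Now split the external legs into two sets $A$ and $B$, with $P=-\sum_Ap_i=\sum_Bp_i$. The divergence of the loop with two vertices is given by

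$$
V*V'=\sum_{a,b}\int d\zeta\ V_{ab}(p_A,q_1,q_2)\,V'_{ab}(p_B,-q_1,-q_2).
$$

By eq. (8) and the triangle inequality, $\|q_1\|+\|q_2\|$ exceeds neither $\sum_B\|p_i\|$ nor $\sum_A\|p_i\|$. Thus, if the external momenta lie in the domain of eq. (7), so do the arguments of both vertices. We obtain

$$
\|V*V'\|\le N^2\,\|V\|\,\|V'\| . \tag{10}
$$

This holds off shell, for any number of legs and of derivatives.

## 5 Renormalization

The norm (7) is four-dimensional, while the renormalization group of dimensional subtraction also involves vertices that vanish at $D=4$. We therefore express the same amplitudes through an auxiliary four-dimensional scheme. This scheme need not be symmetric, since finite counterterms account for the difference.

Let $V=\sum_n\hbar^nV^{(n)}$ be a set of vertices, with $V^{(n)}$ polynomial of degree (2). Every vertex without sources that can enter a loop has dimension at least four. Hence there are no infrared divergences at non-exceptional momenta [16]. We use two standard results.

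**(i) Analytic renormalization** [15, 17]. Replace each propagator by $\mu^{2\lambda}(q^2)^{-1-\lambda}$ and subtract recursively the poles at $\lambda=0$. For each 1PI graph $G$ this gives a polynomial counterterm $c_G$ and a finite amplitude $R_G$, both multilinear in the vertices. Graphs with a single vertex vanish. If $G$ has $h_G$ loops, $E_G$ lines and symmetry factor $\sigma_G$, put

$$
\Gamma[V;\mu]=V+\sum_G\frac{\hbar^{h_G}}{\sigma_G}R_G(V),\qquad \beta_G=-E_G\,{\rm Res}_{\lambda=0}\,c_G .
$$

Then $\Gamma[V;m]=\Gamma[V(L);Q]$, where

$$
\frac{dV(L)}{dL}=\sum_G\frac{\hbar^{h_G}}{\sigma_G}\,\beta_G\big(V(L)\big),\qquad V(0)=V. \tag{11}
$$

**(ii) Equivalence of renormalizations** [18]. Dimensional and analytic renormalization differ by finite local counterterms.

Since $m$ enters both schemes only through logarithms, these counterterms are independent of $m$ and have degree (2). Thus the amplitudes of Section 2 equal $\Gamma[V;m]$ for some $V$, with $V^{(0)}$ read from eq. (1). We need no information on the size of $V^{(n)}$ for $n\ge1$.

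Finally, a graph of fixed shape costs at most an exponential in the number of derivatives. The following is proved in Appendix B.

**Lemma.** *For each graph $G$ and each compact set of non-exceptional momenta there is a constant $C$ with the following property. If the degrees of the vertices $V_\nu$ add up to at most $d$, then on that set and at $\mu=1$*

$$
\|\beta_G\|\le C^{d+1}\prod_\nu\|V_\nu\|,\qquad |R_G|\le C^{d+1}\prod_\nu\|V_\nu\| . \tag{12}
$$

## 6 Hierarchy of the towers

We now prove Theorem 1. We shall see that a given tower requires the crude bound (12) only a finite number of times. The only graph that is iterated indefinitely is the one in eq. (10).

Each power of $L$ generated by eq. (11) comes with at least one $\hbar$. With $\xi=\hbar L$ we can write

$$
V(L)=\sum_{k\ge0}\hbar^kV_k(\xi),\qquad V_k(\xi)=\sum_{j\ge0}\xi^jV_{k,j},
$$

where $V_{k,j}$ has degree at most $2(k+j)+2$. Eq. (11) becomes

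$$
\frac{dV_k}{d\xi}=\sum_G\frac1{\sigma_G}\sum_{h_G-1+\sum_\nu k_\nu=k}\beta_G\big(\{V_{k_\nu}\}\big). \tag{13}
$$

We call a component of $V_k$ with given legs *convergent* if $\sum_j\|V_{k,j}\|\xi^j$ has a positive radius of convergence.

### 6.1 Weights

In the leading tower, a vertex without sources has at least four legs. This is true at $\xi=0$. It is preserved by eq. (13), since a one-loop graph with two or more such vertices has at least four external legs.

Assign to a component of $V_k$ the weight

$$
\omega=N_\phi+3(N_J+N_K)+3k-2 .
$$

A vertex inside a 1PI graph has $N_\phi\ge2$. Hence it has $\omega\ge2$, with equality only for the four-field vertex of the leading tower, which we call $W(\xi)$.

For any graph, $\sum_\nu(N_{\phi,\nu}-2)=N_\phi+2h_G-2$. For the terms of eq. (13) this gives

$$
\sum_\nu\omega_\nu=\omega+3-h_G . \tag{14}
$$

Only graphs with at least two vertices contribute. Eq. (14) then has three consequences.

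1. A finite number of graphs contribute to each component.
2. Each of their vertices has $\omega_\nu\le\omega$.
3. Equality requires a one-loop graph with two vertices, the other vertex being $W$. The vertex of weight $\omega$ is then the component on the left-hand side.

In particular the components with $\omega\le2$, other than $W$, do not depend on $\xi$.

### 6.2 The top of the hierarchy

For $W=\sum_j\xi^jW_j$, eq. (13) closes:

$$
jW_j=\frac1{32\pi^2}\sum_{\text{3 channels}}\ \sum_{i+i'=j-1}W_i*W_{i'} . \tag{15}
$$

Eq. (10) and induction on $j$ give

$$
\|W_j\|\le\|W_0\|\Big(\frac{3N^2}{32\pi^2}\|W_0\|\Big)^j .
$$

Thus $W$ is convergent.

### 6.3 The other vertices

Let $Z$ be a component of weight $\omega>2$, and assume that all components of lower weight are convergent. Its equation is

$$
\frac{dZ}{d\xi}=\frac1{32\pi^2}\sum_{\text{pairs of }\phi\text{ legs}}W*Z+Y ,
$$

where $Y$ is a finite sum of terms $\beta_G$ evaluated on components of lower weight.

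In the coefficient of $\xi^j$ in $Y$, the degrees of the vertices add up to at most $2j$ plus a constant. By eq. (12), $y(\xi)=\sum_j\|Y_j\|\xi^j$ is majorized by a finite sum of products of convergent series in $C^2\xi$. Hence it converges near the origin.

By eq. (10), $\sum_j\|Z_j\|\xi^j$ is majorized term by term by the solution of

$$
z'(\xi)=c\,z(\xi)\sum_j\|W_j\|\xi^j+y(\xi),\qquad z(0)=\|Z_0\|,\qquad c=\frac{N^2}{32\pi^2}\binom{N_\phi}{2}.
$$

This is a linear equation with coefficients analytic at $\xi=0$, so its solution is analytic there. By induction on $\omega$, all components are convergent.

### 6.4 The amplitudes

By homogeneity we may set $Q=1$. The $k$-th tower is the coefficient of $\hbar^k$ in $\Gamma[V(L);1]$ at fixed $\xi$. It consists of $V_k$ and of the terms $R_G(\{V_{k_\nu}\})$ with $h_G+\sum_\nu k_\nu=k$.

For these terms $\sum_\nu\omega_\nu=\omega-h_G$, so they are finite in number. The second bound in eq. (12) majorizes each of them by a product of convergent series, as for $Y$. This gives eq. (4) and proves Theorem 1.

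The argument also shows that the $k$-th tower involves the finite counterterms only up to order $k$.

## 7 Four-point amplitudes

The momenta $q_1,q_2$ are null, so eq. (15) can be restricted to the mass shell. Let $s,t,u$ be $-(p_1+p_2)^2$, $-(p_1+p_3)^2$, $-(p_1+p_4)^2$. Let $T_r$ be the on-shell value of $(16\pi^2)^{r-1}W_{r-1}$. It is a real polynomial of degree $r$ in $s,t,u$, it belongs to $r-1$ loops, and it obeys

$$
(r-1)T_r=\frac12\sum_{i+j=r}\big(T_i*_sT_j+T_i*_tT_j+T_i*_uT_j\big). \tag{16}
$$

In the centre-of-mass frame the average over $\zeta$ is the average over the direction of $q_1$. Expand $T=\sum_l(2l+1)t_l(s)P_l(z)$, where $z=1+2t/s$ and $t_l$ is a matrix acting on pairs of indices. Then

$$
T*_sT'=\sum_l(2l+1)\,t_l(s)\,t'_l(s)\,P_l(z). \tag{17}
$$

Thus eq. (16) is the recursion of Refs. [8–10].

We now take $SU(2)$ and set $v=1$. The tree amplitude is $\delta_{ab}\delta_{cd}\,s+\delta_{ac}\delta_{bd}\,t+\delta_{ad}\delta_{bc}\,u$. Its components of isospin $I=0,1,2$ are $2s$, $sz$ and $-s$. We normalize the partial waves by

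$$
T^I_r=s^r\sum_{l\le r}(2l+1)\frac{\tau^I_{r,l}}{w_r(l)}P_l(z),\qquad w_r(l)=\prod_{j=1}^l\frac{r+1+j}{r+1-j},
$$

where $l$ has the parity of $I$. The coefficients in eq. (5) are $a_r=\tau^0_{r,0}$.

As shown in Appendix C, eq. (16) takes the form

$$
X^I_{r,l}=\frac1{2(r-1)}\sum_{\substack{i+j=r\\ i,j\ge l}}\frac{w_r(l)}{w_i(l)w_j(l)}\,\tau^I_{i,l}\,\tau^I_{j,l}, \tag{18}
$$

$$
\tau^I_{r,l}=X^I_{r,l}+\frac{2(-1)^r}{r+1}\sum_{J,l'}M_{IJ}\,(2l'+1)\,\rho_r(l,l')\,X^J_{r,l'}, \tag{19}
$$

with

$$
M=\begin{pmatrix}1/3&-1&5/3\\-1/3&1/2&5/6\\1/3&1/2&1/6\end{pmatrix},\qquad
\rho_r(l,l')={}_4F_3\!\left(\begin{matrix}-l,\ l+1,\ -l',\ l'+1\\1,\ r+2,\ -r\end{matrix};1\right).
$$

We call the two terms in eq. (19) direct and crossed, and we write $x_r=X^0_{r,0}$.

The advantage of this normalization is that $\rho_r(l,0)=\rho_r(0,l')=1$ and

$$
|\rho_r(l,l')|\le1\qquad\text{for all integers }0\le l,l'\le r . \tag{20}
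$$

This inequality for Racah polynomials was conjectured by Kresch and Tamvakis [19] and proved by Caughman and Terada [20].

We shall prove by induction that, for all $r\ge2$,

$$
\tfrac34x_r\le a_r\le\tfrac75x_r , \tag{21}
$$

$$
|\tau^0_{r,l\ge2}|\le\tfrac25a_r,\qquad |\tau^1_{r,l}|\le\tfrac3{10}a_r,\qquad |\tau^2_{r,0}|\le\tfrac25a_r,\qquad |\tau^2_{r,l\ge2}|\le\tfrac14a_r . \tag{22}
$$

## 8 Few loops

### 8.1 Up to two loops

Eqs. (18) and (19), with $\rho_r(l,1)=1-2l(l+1)/[r(r+2)]$, give the following values.

| $r$ | $x_r$ | $a_r$ | $\tau^0_{r,2}$ | $\tau^1_{r,l}$ | $\tau^2_{r,0}$ | $\tau^2_{r,2}$ |
|---|---|---|---|---|---|---|
| 1 | – | 2 | – | 1 | −1 | – |
| 2 | 2 | 25/9 | 10/9 | 0 | 10/9 | 4/9 |
| 3 | 25/9 | 25/9 | 0 | 25/36 | −35/36 | −5/12 |

Eqs. (21) and (22) hold for $r=2,3$.

### 8.2 Three loops

The non-zero direct terms are

$$
x_4=\tfrac{1525}{486},\quad X^0_{4,2}=\tfrac7{972},\quad X^1_{4,1}=\tfrac5{72},\quad X^2_{4,0}=\tfrac{515}{972},\quad X^2_{4,2}=\tfrac7{6075}.
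$$

They give $a_4=18637/4860=3.834\ldots$ and $\tau^2_{4,0}=1.030\ldots$

By eq. (20) the crossed terms for $I=0,1,2$ are bounded by $0.864$, $0.644$, $0.501$. The four quantities in eq. (22) are therefore bounded by $0.872$, $0.714$, $1.031$, $0.503$. Both eqs. (21) and (22) hold.

As a check, these values give $\frac23,\frac{25}{18},\frac{577}{540}$ for $(T^0_r-T^2_r)/3s^r$ at $t=0$ and $r=2,3,4$, in agreement with Table A of Ref. [8].

### 8.3 Four loops

Here $X^0_{5,2}=0$, and

$$
x_5=3.8463\ldots,\quad |X^1_{5,1}|\le0.056,\quad X^2_{5,0}=-0.5276\ldots,\quad X^2_{5,2}=-\tfrac7{2700}.
$$

The crossed terms are bounded by $0.784$, $0.606$, $0.486$. Hence $3.06\le a_5\le4.64$, and the four quantities in eq. (22) are bounded by $0.784$, $0.662$, $1.014$, $0.489$. Eqs. (21) and (22) hold again.

## 9 More loops

Let $r\ge6$ and assume eqs. (21) and (22) at lower orders. In particular all the lower $a_i$ are positive.

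Eqs. (18) and (19) are sums over the pairs $i+j=r$. By the triangle inequality it is enough to prove eqs. (21) and (22) for the contribution of each pair. We take $i\le j$ and divide by $a_ia_j/[2(r-1)]$, so that the contribution to $x_r$ equals one.

### 9.1 The contribution of one pair

The factor $w_r(l)$ decreases with $r$ and increases with $l$. Hence the kernel in eq. (18) is at most $1/w_i(l)$. Moreover (Appendix C)

$$
\sum_{l\ \rm even}\frac{2l+1}{w_i(l)}=\sum_{l\ \rm odd}\frac{2l+1}{w_i(l)}=\frac{i+1}2 . \tag{23}
$$

We need bounds $d$ on the direct terms of the four quantities in eq. (22), and bounds $B_J$ on $\sum_l(2l+1)|X^J_{r,l}|$. For $i\ge2$, eqs. (22) and (23) give

$$
d=\Big(\frac4{25w_i(2)},\ \frac9{100w_i(1)},\ \frac4{25},\ \frac1{16w_i(2)}\Big),
$$

$$
B=\Big(1+\frac{2(i-1)}{25},\ \frac{9(i+1)}{200},\ \frac4{25}+\frac{i-1}{32}\Big).
$$

For $i=1$ the tree values give $d=(0,\frac1{20},\frac15,0)$ and $B=(1,\frac3{20},\frac15)$.

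By eq. (20) the crossed term of isospin $I$ is bounded by $e_I/(r+1)$, where $e_I=2\sum_J|M_{IJ}|B_J$. For $i=1$ we have $e=(\frac{49}{30},\frac{23}{20},\frac{53}{60})$. For $i\ge2$,

$$
e_0=1.1325+0.2475\,i,\qquad e_1\le0.873+0.1505\,i,\qquad e_2\le0.7013+0.1088\,i .
$$

Put $\Lambda=\max(8,2i+2)$ and $\epsilon_I=e_I/\Lambda$. Let $\eta$ be any of the four constants in eq. (22), and let $d$ and $I$ be the corresponding direct bound and isospin. We claim that

$$
d+\epsilon_I+\eta\,\epsilon_0\le\eta . \tag{24}
$$

For $i\geq2$ the bounds $d$ do not decrease with $i$. The bounds on $\epsilon_I$ are largest at $i=3$ and decrease from there on. Four cases then cover all values of $i$. In the last three we take $\epsilon_I$ at $i=3,5,11$ and $d$ at $i=4,10,\infty$ respectively. The last four columns of the table give the left-hand side of eq. (24), and all entries are rounded upwards.

| $i$ | $\epsilon_0$ | $\epsilon_1$ | $\epsilon_2$ | $I=0,\ l\ge2$ | $I=1$ | $I=2,\ l=0$ | $I=2,\ l\ge2$ |
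|---|---|---|---|---|---|---|---|
| 1 | 0.205 | 0.144 | 0.111 | 0.287 | 0.256 | 0.393 | 0.163 |
| 2–4 | 0.235 | 0.166 | 0.129 | 0.375 | 0.297 | 0.383 | 0.206 |
| 5–10 | 0.198 | 0.136 | 0.104 | 0.370 | 0.271 | 0.344 | 0.190 |
| ≥ 11 | 0.161 | 0.106 | 0.080 | 0.386 | 0.245 | 0.305 | 0.183 |

These columns stay below $0.4$, $0.3$, $0.4$, $0.25$ respectively, which proves eq. (24).

### 9.2 The induction

If $r$ is odd, then $r+1\ge\Lambda$. The contribution to $a_r$ lies between $1-\epsilon_0$ and $1+\epsilon_0$, and the other contributions are at most $d+\epsilon_I$. Eq. (21) follows from $\epsilon_0<1/4$, and eq. (22) from eq. (24).

If $r$ is even, we only have $r+2\ge\Lambda$. However, $x_r$ now enters the crossed term of $a_r$ with a positive sign. The contribution to $a_r$ is therefore at least

$$
1-\frac{e_0-4/3}{r+1}. \tag{25}
$$

Eq. (24) gives $(r+2)(\eta-d)\ge e_I+\eta e_0$. Since $\eta-d\le\frac43\eta$, we get

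$$
(r+1)(\eta-d)\ge e_I+\eta\,(e_0-\tfrac43).
$$

This says that $d+e_I/(r+1)$ is at most $\eta$ times the expression (25), which is eq. (22). In the same way $e_0\le(r+2)/4$ shows that the expression (25) is at least $3/4$. The contribution to $a_r$ is at most $1+\frac87\epsilon_0<\frac75$. The induction is complete.

Since $a_1=2$ and $x_r=\frac1{2(r-1)}\sum_{i+j=r}a_ia_j$, eq. (21) gives eq. (6) by a further induction. The radius of convergence of the series (5) lies between $5/7$ and $4/3$. The coefficients are positive, so by Pringsheim's theorem the positive point of the circle of convergence is singular. The on-shell pole of order $n$ is proportional to $T_{n+1}$, which is not zero.

### 9.3 The amplitude $\Gamma_{K_0K_0}$

Write the leading tower of $\Gamma_{K_0\phi_a\phi_b}$, with the two fields on shell, as $-\delta_{ab}\sum_nf_n(sL/16\pi^2)^n$, where $f_0=1$. By eq. (14), only loops with two vertices contribute to this tower and to that of $\Gamma_{K_0K_0}$. They give the known relations [7, 11]

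$$
nf_n=\frac12\sum_{i=1}^na_if_{n-i},\qquad 
(\Gamma_{K_0K_0})_{n,0}=\frac{3\,s^{n-1}}{2n\,(16\pi^2)^n}\sum_{i+j=n-1}f_if_j . \tag{26}
$$

All the $a_i$ are positive, hence so are all the $f_n$. Thus $\Gamma_{K_0K_0}$ has a pole of order $n$ at $n$ loops, and the degree of divergence allowed by weak power counting is attained at every order. This completes the proof of Theorem 2.

## 10 Other target spaces

For a general metric we use a positivity property of eq. (16). Positivity of the one-loop running in the forward direction has been discussed in Refs. [21]. Here it is needed for an S wave and for the whole sum.

Let $e_1,e_2$ be orthonormal tangent vectors at $\phi=0$, spanning a plane of sectional curvature $\kappa\ne0$. Put $e=(e_1+ie_2)/\sqrt2$ and contract the four indices of $T$ with $(e,e,\bar e,\bar e)$. The tree amplitude is linear in the curvature tensor, whose restriction to the plane has the single component $\kappa$. Comparison with the sphere gives

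$$
T_1(e,e,\bar e,\bar e)=-\kappa s . \tag{27}
$$

Let $\|T_r\|$ be the norm (7) restricted to null momenta. Eq. (10) remains valid for this norm. We prove that

$$
\limsup_{r\to\infty}\|T_r\|^{1/r}\ge\frac{|\kappa|}2 . \tag{28}
$$

Suppose the contrary. Then $\sum_rr\|T_r\|s_0^r$ is finite for some $s_0>2/|\kappa|$.

A point with real $s$ and $-1\le z\le1$ is realized by null momenta with $\sum_i\|p_i\|=4\sqrt{|s|}$. These are the centre-of-mass momenta, multiplied by $i$ if $s<0$. For $|s|\le s_0$ the sum $T=\sum_rT_r$ therefore exists and satisfies, at fixed $z$,

$$
s\,\partial_sT-T=\tfrac12\big(T*_sT+T*_tT+T*_uT\big).
$$

By eq. (10) the three products are uniform limits of the products of partial sums. Their signs can thus be determined on real polynomials.

For such polynomials the matrices $t_l$ are real and symmetric. They change by $(-1)^l$ when the two indices of a pair are exchanged. Exchanging legs 2 and 3 in eq. (17), we find

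$$
(T*_tT)(e,e,\bar e,\bar e)=\sum_l(2l+1)\,\big|t_l(t)\,(e\otimes\bar e)\big|^2\,(-1)^lP_l\Big(1+\frac{2s}t\Big).
$$

For $-1\le z<1$ one has $1+2s/t\le-1$, so every term is non-negative. The same holds in the $u$ channel.

Let $f(s)$ be the angular average of $T(e,e,\bar e,\bar e)$, which is real. The average of $T*_sT$ is $|t_0(s)(e\otimes e)|^2$, and this is at least $f^2$ by the Schwarz inequality. Hence the analytic function $y=f/s$ obeys

$$
y'\ge\tfrac12y^2\quad\text{for }|s|\le s_0,\qquad y(0)=-\kappa .
$$

If $\kappa<0$, then $y$ is positive for $s\geq0$ and $(1/y)'\le-1/2$. Thus $y$ becomes infinite at some $s\le2/|\kappa|$. If $\kappa>0$, the same argument applies to $-y(-s)$. In both cases we contradict the choice of $s_0$. This proves eq. (28) and Theorem 3.

## 11 Conclusions and outlook

The symmetric subtraction of Refs. [1, 4] defines the nonlinear sigma model as a formal series in $\hbar$. We have shown that, when this series is rearranged at fixed $\hbar\ln(m^2/Q^2)$, each of its coefficients is a convergent series. This holds for the amplitudes of the flat connection, of the constrained component and of the fields. In the $SU(2)$ model the first coefficient depends only on $v$ and $m$, whatever finite parts are chosen.

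Exponential behaviour is the true one for the leading tower. For $SU(2)$ a divergence of maximal order is present at every number of loops. For any curved target the leading tower has a singularity at a finite distance, which plays the role of the Landau pole.

Some questions remain open. Our constants depend on $k$ and on the number of legs, and we make no claim on the sum over all towers. The subleading towers have been bounded only at Euclidean momenta. Finally, we have not determined whether the singularity in eq. (5) is a pole, as it would be if the model were quasi-renormalizable in the sense of Ref. [12].

## Appendix A: One-loop integrals

It is enough to prove eq. (9) for the Taylor coefficients in $x$ of $\mathcal P=e^{q\cdot x}$.

Introduce a Feynman parameter $\alpha$, shift $q=\alpha P+\ell$, and put $\Delta=\alpha(1-\alpha)P^2$. The angular average of $(\ell\cdot x)^{2j}/(2j)!$ is $(\ell^2x^2/4)^j/[j!(j+1)!]$. The coefficient of $(\ell^2)^{-2}$ in the large-$\ell$ expansion of $(\ell^2)^j(\ell^2+\Delta)^{-2}$ is $(j+1)(-\Delta)^j$. Hence the pole is $1/(32\pi^2\lambda)$ times

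$$
\int_0^1d\alpha\,e^{\alpha P\cdot x}\sum_j\frac{(-\Delta x^2/4)^j}{j!^2}
=\sum_{i,j}\binom{i+j}{j}\frac{(P\cdot x)^i(-P^2x^2/4)^j}{(i+2j+1)!}.
$$

Define $a,b$ by $a+b=P\cdot x$ and $ab=P^2x^2/4$. Comparison with the expansion of $[1-(a+b)+ab]^{-1}$ shows that the sum is

$$
\sum_n\frac{a^n+a^{n-1}b+\dots+b^n}{(n+1)!}=\frac{e^a-e^b}{a-b}. \tag{29}
$$

On the other hand $2q\cdot x={\rm tr}(\hat q\ {\rm adj}\,\hat x)$, where adj denotes the adjugate. Therefore

$$
q_1\cdot x=\zeta^\dagger H\zeta,\qquad H=\tfrac12\Sigma^{1/2}U_2\,({\rm adj}\,\hat x)\,U_1\Sigma^{1/2}.
$$

We have ${\rm tr}\,H=P\cdot x$ and $\det H=P^2x^2/4$, so the eigenvalues of $H$ are $a$ and $b$.

For Hermitian $H$ the average $\int d\zeta\exp(\zeta^\dagger H\zeta)$ equals the expression (29), because $|\zeta_1|^2$ is uniformly distributed on $[0,1]$. Both sides are entire in $H$, so they agree for every $H$. This proves eq. (9) and the polynomial dependence on $P$.

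## Appendix B: Many-loop integrals

We prove the Lemma of Section 5. Constants $C$ depend only on the graph and on the compact set of momenta.

Let $|\mathcal P|$ be the sum of the moduli of the coefficients of a polynomial. For degree at most $d$ and a fixed number of variables, three norms are equivalent up to factors $C^{d+1}$: the norm $|\mathcal P|$, the norm (7), and the supremum on a fixed real cube. This follows from the inequalities of Cauchy and Chebyshev.

**Unsubtracted integrals.** Let the graph have $E$ lines, $h$ loops and a numerator $\mathcal P$ of degree at most $d$. If all the external legs meet at one vertex, the integral has no scale and vanishes. Otherwise we use Schwinger parameters. The Gaussian integral and the integral over the overall scale give

$$
I_G=\frac{(4\pi)^{-2h}}{\Gamma(1+\lambda)^E}\sum_{j\le d/2}\frac{\Gamma(E+E\lambda-2h-j)}{j!}\int_{\max\alpha_e=1}\!\!d\alpha\,\prod_e\alpha_e^\lambda\ \frac{\mathcal P_j}{\mathcal U^{\,d+2}}\Big(\frac{\mathcal F}{\mathcal U}\Big)^{2h+j-E-E\lambda}.
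$$

Here $\mathcal U=\det\mathcal A$ and $\mathcal F$ are the Symanzik polynomials, and $\mathcal A$ is the quadratic form in the loop momenta. The polynomial $\mathcal P_j(\alpha,p)$ is $\mathcal U^d$ times $(\frac14\partial_\ell\mathcal A^{-1}\partial_\ell)^j\mathcal P$, evaluated at the centre of the Gaussian.

The degree of $\mathcal P_j$ is at most $Cd$, and $|\mathcal P_j|\le C^{d+1}(2j)!\,|\mathcal P|$. On the circle $|\lambda|=1/(2E)$ the Gamma function in the sum is bounded by $C^{j+1}/j!$. Since $(2j)!\le4^jj!^2$, no factorial survives.

We use the sector method of Hepp and Speer [15]. In the sector $\alpha_1\le\dots\le\alpha_E=1$ put $\alpha_i=y_iy_{i+1}\cdots y_{E-1}$, with $0\le y_i\le1$. Let $\gamma_i$ be the subgraph formed by the first $i$ lines and $h_i$ its number of loops. Let $i_0$ be the first $i$ for which $\gamma_i$ connects all the vertices carrying external legs.

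The monomials of $\mathcal U$ are the complements of spanning trees. At non-exceptional momenta, those of $\mathcal F$ are the complements of the two-forests that separate external legs, and their coefficients are positive. A tree or two-forest omits at least $h_i$ lines of $\gamma_i$. For $i\ge i_0$ a separating two-forest omits at least $h_i+1$.

Build a tree by taking the lines in increasing order and skipping those that close a loop. This tree attains all the minima for $\mathcal U$. After the removal of line $i_0$ it attains all the minima for $\mathcal F$. Hence

$$
\mathcal U=\tilde{\mathcal U}\prod_iy_i^{h_i},\qquad \mathcal F=\tilde{\mathcal F}\prod_iy_i^{h_i}\prod_{i\ge i_0}y_i ,
$$

where $\tilde{\mathcal U}$ and $\tilde{\mathcal F}$ have non-negative coefficients and positive constant terms. Their real parts stay above a positive constant in a complex neighbourhood of the unit cube. This neighbourhood does not depend on $d$.

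The integrand, with the factors in front of it, is thus $\prod_iy_i^{n_i+b_i\lambda-1}$ times a function holomorphic in that neighbourhood and bounded there by $C^{d+1}|\mathcal P|$. The $n_i$ are integers with $|n_i|\le C(d+1)$. The $b_i$ equal $i$ or $i-E$, so that $0<|b_i|<E$.

The analytic continuation in each variable is given by

$$
\int_0^1dy\,y^{a-1}\varphi(y)=\frac1{e^{2\pi ia}-1}\int_{\mathcal C}dy\,y^{a-1}\varphi(y).
$$

The contour $\mathcal C$ runs from 1 to a small fixed circle, goes round the origin and returns to 1. On it $|y^{a-1}|\le C^{d+1}$. The denominator does not depend on $n_i$ and does not vanish for $0<|\lambda|\le1/(2E)$.

We conclude that in the disc $|\lambda|\le1/(2E)$ the only singularity of $I_G$ is a pole at the origin, of order at most $E$. On the boundary, $|I_G|\le C^{d+1}|\mathcal P|$. By Cauchy's formula each Laurent coefficient of fixed order obeys a bound of the same form.

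**Subtractions.** We proceed by induction on the number of loops. The counterterm $c_G$ is minus the pole part, and $R_G$ is the finite part, of

$$
I_G+\sum_\gamma I_{G/\gamma}[c_\gamma].
$$

The finite sum runs over the families of disjoint proper 1PI subgraphs, each replaced by its counterterm.

These counterterms have poles of bounded order and raise the total degree by at most $4h$. By the inductive hypothesis, their coefficients are bounded by $C^{d+1}$ times the product of the norms of their vertices. The estimate above then bounds $R_G$, and each pole coefficient of $c_G$, by $C^{d+1}\prod_\nu\|V_\nu\|$ on any compact non-exceptional set.

Take this set to be a cube. Since $c_G$ is a polynomial of degree at most $d+4h$, the equivalence of norms gives the same bound in the norm (7). This closes the induction and proves eq. (12).

## Appendix C: Angular integrals

Put $\sigma=-t/s=(1-z)/2$. Rodrigues' formula gives

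$$
\int_0^1d\sigma\,\sigma^aP_l(1-2\sigma)=\frac{(-a)_l}{(a+1)_{l+1}}, \tag{30}
$$

and therefore

$$
\sigma^r=\sum_{l\le r}\frac{(-1)^l(2l+1)}{(r+1)\,w_r(l)}P_l(z).
$$

The values at $z=\pm1$ yield eq. (23).

A term in the crossed channel has the expansion

$$
t^rP_{l'}\Big(1+\frac{2s}t\Big)=(-s)^r\sum_{j\le l'}\frac{(-l')_j(l'+1)_j}{j!^2}\,\sigma^{r-j}.
$$

By eq. (30) its $l$-th partial wave is

$$
\frac{(-1)^{r+l}s^r}{(r+1)w_r(l)}\ {}_4F_3\!\left(\begin{matrix}-l',\ l'+1,\ l-r,\ -r-l-1\\-r,\ 1,\ -r\end{matrix};1\right).
$$

Whipple's transformation [22] states that, for $a+b+c-n+1=d+e+f$,

$$
{}_4F_3\!\left(\begin{matrix}-n,a,b,c\\d,e,f\end{matrix};1\right)=\frac{(e-a)_n(f-a)_n}{(e)_n(f)_n}\,{}_4F_3\!\left(\begin{matrix}-n,\ a,\ d-b,\ d-c\\d,\ a+1-n-e,\ a+1-n-f\end{matrix};1\right).
$$

With the parameters in the order displayed, the prefactor is $(-1)^{l'}w_r(l')$. The partial wave becomes

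$$
\frac{(-1)^{r+l+l'}}{r+1}\,\frac{w_r(l')}{w_r(l)}\,\rho_r(l,l')\,s^r .
$$

The isospin crossing matrix from the $t$ channel is $(-1)^{I+J}M_{IJ}$, and $(-1)^{l+l'}=(-1)^{I+J}$. The $u$ channel gives an equal contribution. Together with eq. (17) this proves eqs. (18) and (19).
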